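\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title[The Havet--Thomass\'e conjecture]{The Havet--Thomass\'e conjecture holds asymptotically in the number of leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every oriented tree with $n$ vertices and $k$ leaves is contained in every tournament on $n+k+o(k)$ vertices, where the error term does not depend on~$n$. This determines a function of H\"aggkvist and Thomason asymptotically, and confirms a conjecture of Havet and Thomass\'e up to the term $o(k)$. The best previous bounds were $n+O(k)$ and $n+k+o(n)$. For trees of maximum degree $o(k)$ we show that $n+o(k)$ vertices suffice, so for these trees the conjecture holds exactly.
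\end{abstract}

\maketitle

\section{Introduction}

In 1991 H\"aggkvist and Thomason~\cite{HaTh} proved that the number of spare vertices which a tournament needs in order to contain an oriented tree is bounded in terms of the number of leaves alone. That is, there is a least integer $g(k)$ such that, for all $n$, every tournament on $n+g(k)$ vertices contains every oriented tree with $n$ vertices and $k$ leaves. Stars show that $g(k)\ge k-1$, and in 1996 Havet and Thomass\'e (see~\cite{Hav}) conjectured that equality holds.

\begin{conjecture}\label{c:HT}
Every tournament on $n+k-1$ vertices contains every oriented tree with $n\ge2$ vertices and $k$ leaves.
\end{conjecture}

This would imply Sumner's conjecture that $2n-2$ vertices always suffice, which K\"uhn, Mycroft and Osthus~\cite{KMO} proved for large $n$ (see~\cite{AL} for a recent bound valid for all $n$). Conjecture~\ref{c:HT} is known for paths~\cite{Tho}, for arborescences~\cite{DH}, and when $n\ge k^{Ck}$ for a suitable constant $C$~\cite{BM1}. The original bound on $g(k)$ was exponential in $k^3$, and Dross and Havet~\cite{DH} reduced it to $O(k^2)$. The strongest general results are due to Benford and Montgomery.

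\begin{theorem}[\cite{BM1,BM2}]\label{t:BM}
There is a constant $C_0$, and for each $\alpha>0$ there are $c>0$ and $n_0$, such that the following hold for every oriented tree $T$ with $n$ vertices and $k$ leaves.
\begin{enumerate}
\item Every tournament on at least $n+C_0k$ vertices contains $T$.
\item If $n\ge n_0$, then every tournament on at least $(1+\alpha)n+k$ vertices contains $T$.
\item If $n\ge n_0$ and $\Delta(T)\le cn$, then every tournament on at least $(1+\alpha)n$ vertices contains $T$.
\end{enumerate}
\end{theorem}

Part (ii) gives no bound on $g(k)$, since its error term grows with $n$. Our main result removes this dependence, and so shows that $g(k)=(1+o(1))k$.

\begin{theorem}\label{t:main}
For all $\eps>0$ there exists $k_0$ such that every oriented tree with $n$ vertices and $k\ge k_0$ leaves is contained in every tournament on at least $n+(1+\eps)k$ vertices.
\end{theorem}

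The coefficient of $k$ is best possible for every $n>k$. Indeed, take a directed path on $n-k+1$ vertices and give its last vertex $k-1$ new outneighbours. This tree does not appear in the tournament on $n+k-3$ vertices in which $n-k$ vertices dominate a regular tournament of order $2k-3$. The example has a vertex of degree $k$, and our second result shows that a vertex of large degree is needed.

\begin{theorem}\label{t:degree}
For all $\eps>0$ there exists $c>0$ such that every oriented tree $T$ with $n$ vertices, $k$ leaves and $\Delta(T)\le ck$ is contained in every tournament on at least $n+\eps k$ vertices.
\end{theorem}

Taking $\eps=1/2$ gives an exact result.

\begin{corollary}
There exists $c>0$ such that Conjecture~\ref{c:HT} holds for every oriented tree $T$ with $\Delta(T)\le ck$.
\end{corollary}

We do not prove Conjecture~\ref{c:HT} in full: for trees with a vertex of degree linear in $k$, the error term $o(k)$ remains. Our proofs use Theorem~\ref{t:BM} as a black box, and their new content concerns the range $k=o(n)$.

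Section~\ref{s:ideas} describes the main ideas. Section~\ref{s:aux} develops tools for embedding three kinds of subforest, and Section~\ref{s:proof} combines them to prove Theorems~\ref{t:main} and~\ref{t:degree}.

\section{Key proof ideas}\label{s:ideas}

Our starting point is the method by which Mycroft and Naia~\cite{MN} embed spanning treelike structures in dense digraphs. They allocate vertices to parts of the host before embedding them, and use bare paths to gain flexibility. Above all, they let one part of the tree create a substantial error, and allocate a second part, after this error is known, so as to cancel it. We use this scheme of compensation. Their parts are the clusters of a regular partition, which is too imprecise when $k=o(n)$. We allocate to intervals of a median order instead, a tool introduced to this subject by Havet and Thomass\'e~\cite{HT}, and we compensate by taking a new median order of the unused vertices.

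\subsection{Sketch proof for trees with large branches}
A forest with $h$ leaves and few changes of direction can be embedded in a median order, with some leaves prescribed at the ends, using $O(h)$ spare vertices. Suppose that $T$ has a pendant forest $A$, attached by paths directed towards it, with far fewer than $k$ leaves but far more than $k$ vertices. We first embed other subtrees which are attached in the same direction at the end of a median order. This leaves $O(k)$ vertices there unused, which is too many. We return them to the rest of the tournament and reorder. The forest $A$ is allocated to the end of the new order and is embedded last, once the connections to the earlier subtrees have been made. It needs only $o(k)$ spare vertices, and the initial waste is recovered.

\subsection{Sketch proof for trees with a directed spine}
Suppose instead that $T$ is a very long directed path with small trees hanging from it. We embed the path in rounds from both ends, again reordering the unused vertices in each round. The hanging trees are placed wherever there is room. The few vertices of small indegree or outdegree cannot support such trees, so we keep them off the relevant parts of the path, but they remain available for the trees themselves. Each round wastes $O(1)$ vertices. To keep the number of rounds to $o(k)$, we show that hanging trees which are surrounded by long bare paths can be embedded with no waste at all.

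\subsection{Sketch of the full proof}
We cut $T$ along long directed bare paths. After setting aside pendant subtrees as in the first sketch, we are left with boundedly many pieces. Each has very few leaves, or has a directed spine, or has order $O(k)$. For the last kind, the error term in Theorem~\ref{t:BM}(ii) and~(iii) is $o(k)$, and these are the only pieces whose leaves we pay for.

\section{Auxiliary concepts and results}\label{s:aux}

All trees and forests are oriented. We write $|F|$, $\ell(F)$ and $\Delta(F)$ for the order, number of leaves and maximum degree of the underlying graph of $F$. The notation $x\ll y$ means that $x$ is sufficiently small in terms of $y$. We ignore rounding where it has no effect.

We use two facts without further comment. First, fewer than $2d$ vertices of a tournament have outdegree less than a positive integer $d$, and likewise for indegree. Second, every tournament on $3n$ vertices contains every tree on $n$ vertices, by a theorem of El Sahili~\cite{ES}. We also need the following case of a theorem of Haxell.

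\begin{theorem}[\cite{Hax}]\label{t:Hax}
Let $(\mathcal H_e)_{e\in E}$ be finitely many families of nonempty sets of size at most two. Suppose that for each nonempty $E'\subseteq E$, every set meeting all members of $\bigcup_{e\in E'}\mathcal H_e$ has more than $3(|E'|-1)$ elements. Then we can choose pairwise disjoint sets, one from each $\mathcal H_e$.
\end{theorem}

\subsection{Trees and forests}

A vertex of a forest is a \emph{knot} unless its indegree and outdegree both equal one. A \emph{thread} is a directed path of positive length whose ends are knots and whose internal vertices are not. The threads partition the edges, and there are fewer threads than knots.

A \emph{switch} in a tree $T$ is a path $xaybx'$ whose two middle edges are both directed towards $y$ or both directed away from $y$. Its \emph{body} is the component containing $y$ after the edges $xa$ and $bx'$ are deleted. Switches are \emph{disjoint} if their bodies, each taken together with its $x$ and $x'$, are disjoint. The next lemma adapts the device of temporarily replacing a non-directed path by extra leaves (see~\cite{DH,BM1}). Put $C_1=24(C_0+1)$.

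\begin{lemma}\label{l:switch}
Let $T$ be a tree with $k$ leaves, and take disjoint switches whose bodies have total order $f$. Let $A$ be a union of components of the forest obtained by deleting the bodies. If $|A|\ge C_1(k+f)$, then every tournament on at least $|T|+C_1(\ell(A)+f)$ vertices contains $T$.
\end{lemma}

\begin{proof}
For each switch $xaybx'$ with body $Z$, delete $Z$ and attach $12|Z|$ new leaves to each of $x$ and $x'$, oriented like the edges $xa$ and $x'b$ respectively. Let $F_2$ consist of $A$ and its new leaves, and let $F_1$ be the rest. Then $|F_1|+|F_2|\le |T|+24f$, $\ell(F_1)\le k+24f$ and $\ell(F_2)\le\ell(A)+24f$. Since $|F_1|+C_0\ell(F_1)\le|T|$, we can embed $F_1$ by Theorem~\ref{t:BM}(i), one component at a time. At least $|F_2|+C_0\ell(F_2)$ vertices remain, so we can embed $F_2$ too.

Fix a switch, and let $X$ and $X'$ be the images of the new leaves at $x$ and $x'$. Choose $u\in X$ with at least $3|Z|$ inneighbours and $3|Z|$ outneighbours in $X$, and choose $u'\in X'$ similarly. One of the ordered pairs $(a,y)$ and $(y,b)$ can be mapped to $(u,u')$ respecting direction. Deleting the corresponding edge splits $Z$ into a tree containing $a$ and a tree containing $b$. We embed the rest of the first in the neighbourhoods of $u$ in $X$, and the rest of the second in those of $u'$ in $X'$.
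\end{proof}

\begin{corollary}\label{c:knots}
Suppose $1/k\ll1/C_2\ll\eps<1$. If a tree $T$ has $k$ leaves and more than $C_2k$ knots, then every tournament on at least $|T|+\eps k$ vertices contains $T$.
\end{corollary}

\begin{proof}
At most $2k$ vertices have degree other than two, and they divide $T$ into at most $2k$ bare paths. Put $t=\lfloor\eps k/(8C_1)\rfloor$, and choose at most $t$ of these paths which together have at least $t(C_2-2)/2$ internal knots. On each chosen path with at least ten internal knots, take the switches centred at the third and the third last of them. Let $A$ consist of the subpaths between the bodies. Then $f\le6t$, $\ell(A)\le2t$ and $|A|\ge t(C_2/2-11)$, so Lemma~\ref{l:switch} applies.
\end{proof}

We also record a standard separator lemma.

\begin{lemma}\label{l:sep}
Let $0<\delta\le1/2$, and give the vertices of a tree nonnegative weights with sum at most $w$. Then there is a nonempty set $X$ of at most $3/\delta$ vertices such that each component left by deleting $X$ has weight at most $\delta w$ and at most two neighbours in $X$.
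\end{lemma}

\begin{proof}
Root the tree. While possible, select a lowest vertex whose remaining subtree has weight greater than $\delta w$, and delete that subtree. Take the at most $1/\delta$ selected vertices and the root, and close this set under lowest common ancestors. This at most doubles its size. A component with three neighbours in the resulting set would contain the lowest common ancestor of two of them.
\end{proof}

\subsection{Median orders}

A \emph{median order} of a tournament is an order of its vertices with as many forward edges as possible. We identify vertices with their positions, and use interval notation. Every interval of a median order is a median order of the tournament it induces. Its first vertex dominates at least half of the others, since otherwise we could move that vertex to the end. Similarly, its last vertex is dominated by at least half of the others. In particular, $i\to i+1$ for each $i$.

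A path \emph{avoids} a set $X$ if none of its internal vertices lies in $X$. For $u<v$, a \emph{jump} from $u$ to $v$ is a directed path of length three from $u$ to $v$ with internal vertices in $(u,v)$. The \emph{greedy path} from $u$ outside $X$ starts at $u$ and repeatedly moves to the first later outneighbour not in $X$.

In the next lemma, (i) is the simplest case of the greedy procedure of~\cite{HT,DH}, and (ii) is a version of a lemma of Benford and Montgomery~\cite{BM1}. The rotation used for (iv) appears in~\cite{Pow}.

\begin{lemma}\label{l:paths}
Let $[N]$ be a median order, let $X\subseteq[N]$ and $u<v$, and put $x=|X\cap(u,v)|$.
\begin{enumerate}
\item The greedy path from $u$ outside $X$ misses at most $2|X|$ vertices of $[u,N]$.
\item If $v-u\ge100(x+1)$, then some jump from $u$ to $v$ avoids $X$.
\item If $l\ge3$ and $v-u\ge l+102(x+1)$, then $[u,v]$ contains a directed path of length $l$ from $u$ to $v$ which avoids $X$.
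\item If $3\le z\le N-2$, then there is a directed path from $z-2$ to $z+2$ whose set of internal vertices is $\{z-1,z+1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), consider a maximal interval of missed vertices. The preceding vertex dominates at least half of it, and all these outneighbours lie in $X$.

For (ii), put $t=v-u-1$ and $y=x+1$, so that $t\ge99y$. Let $A$ and $B$ be the sets of outneighbours of $u$ and of inneighbours of $v$ in $(u,v)\setminus X$, and suppose that no edge goes from $A$ to $B$. Then $|A\cap B|\le1$, so $A'=A\setminus B$ and $B'=B\setminus A$ together contain all but at most $2y$ vertices of $(u,v)$. The first $\lfloor t/2\rfloor$ vertices of $(u,v)$ include at least $\lfloor t/2\rfloor/2-y\ge t/5$ vertices of $A'$, and the last $\lfloor t/2\rfloor$ include at least $t/5$ vertices of $B'$. Reorder $(u,v)$ by putting $B'$ first and $A'$ next, each in its original order. This gains at least $t^2/25$ forward edges and loses at most $2yt$, a contradiction.

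For (iii), apply (i) to $[u,v-1]$ and $X\cap(u,v)$. After $l-3$ steps the greedy path is at a position at most $u+l-3+2x$, and we finish using (ii).

Part (iv) is clear if $z-1\to z+1$. Otherwise $z-1$, $z$ and $z+1$ form a directed triangle, so permuting them cyclically gives another median order. Any of the three can therefore come first or last among them, and so $z-2\to z+1\to z-1\to z+2$.
\end{proof}

Say that a subset $D$ of a median order $I$ is \emph{$h$-thin} if each initial or final segment of $I$ with $t$ vertices contains at most $h+t/1000$ vertices of $D$. The following lemma lets us pass to a new order after deleting a thin set.

\begin{lemma}\label{l:refresh}
Let $h\ge1$ and let $D$ be $h$-thin in a median order $I$. Let $P$ and $P'$ be an initial and a final segment of $I$, each disjoint from $D$ and of size at most $h$. Let $U\subseteq I\setminus(D\cup P\cup P')$ have size at least $4000h$, and give $U$ any order. Then $I\setminus D$ contains vertex-disjoint jumps, one from each vertex of $P$ to one of the first $2000h$ vertices of $U$, and one to each vertex of $P'$ from one of the last $2000h$ vertices of $U$.
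\end{lemma}

\begin{proof}
Choose the jumps one at a time. At most $8h$ vertices lie in $P\cup P'$ or on earlier jumps. Given $u\in P$, some other vertex among the first $2000h$ of $U$ has position $t>1500h$ in $I$. Since $t-h\ge100(9h+t/1000+1)$, Lemma~\ref{l:paths}(ii) gives the required jump. The argument for $P'$ is symmetric.
\end{proof}

\subsection{Blocks of small order}

A \emph{block} is a forest with a specified set of leaves, called \emph{terminals}, each of which is an end of a thread of length at least $20$. A terminal is an \emph{inlet} if it has outdegree one, and an \emph{outlet} otherwise. Let $I$ be a median order and $D\subseteq I$. A \emph{placement} is an injection of the terminals into $I\setminus D$ which maps the inlets onto an initial segment of $I$ and the outlets onto a final segment. We say that the block \emph{fits in $(I,D)$} if every placement extends to an embedding of the block in $I\setminus D$.

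We first add terminals to Theorem~\ref{t:BM}(ii) and (iii), using the standard device of a random reservoir.

\begin{lemma}\label{l:small}
Suppose $1/w\ll\beta\ll\alpha,1/L\le1$. Let $S$ be a connected block with at most $\beta w$ terminals, let $I$ be a median order with $|I|\le Lw$, and let $D\subseteq I$ have size at most $\beta w$. Suppose that $|I|\ge|S|+\ell(S)+\alpha w$, or that $|I|\ge|S|+\alpha w$ and $\Delta(S)\le\beta w$. Then $S$ fits in $(I,D)$.
\end{lemma}

\begin{proof}
Fix a placement, and let $I'$ be $I$ without its first and last $\alpha w/8$ vertices. By Lemma~\ref{l:paths}(ii), between the image of any terminal and any vertex of $I'$ there are $\alpha w/2000$ internally disjoint jumps. Form $W$ by choosing each vertex of $I$ independently with probability $\alpha/(10L)$. By Chernoff's inequality and a union bound, we may assume that $|W|\le\alpha w/8$ and that for each such pair at least $4\beta w$ of these jumps have both internal vertices in $W$.

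Delete from $S$ each terminal and the next two vertices of its thread, leaving a tree $S'$. As $|I'\setminus(W\cup D)|\ge|I|-\alpha w/2$, this set contains a copy of $S'$. This follows from El Sahili's bound if $|S'|\le\alpha w/6$, and from Theorem~\ref{t:BM}(ii) or (iii) otherwise. Now join the terminals to this copy by jumps through $W$, one at a time. Each jump must avoid fewer than $4\beta w$ vertices, so this is possible.
\end{proof}

\subsection{Blocks with few knots}

The next lemma is a variant of Theorem~\ref{t:BM}(i) with terminals. As in~\cite{BM1}, we lay out the long threads along a median order and connect them by jumps. A jump may take vertices from the threads over which it passes. We use a fixed-point argument to give each thread enough spare vertices for this.

\begin{lemma}\label{l:coarse}
Let $S$ be a block with at most $h$ knots, and let $D$ be $h$-thin in a median order $I$. If $|I\setminus D|\ge|S|+10^{12}h$, then $S$ fits in $(I,D)$.
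\end{lemma}

\begin{proof}
Fix a placement, and take a median order $[N]$ of the remaining vertices of $I\setminus D$. Embed the three edges nearest each terminal on the jumps given by Lemma~\ref{l:refresh}, and shorten the corresponding threads by these edges. It remains to embed the resulting forest $S'$ in $[N]\setminus D'$, where $D'$ is the set of at most $2h$ internal vertices of these jumps. The new inlets and outlets have prescribed images among the first and last $2000h$ positions respectively, and $N\ge|S'|+10^{12}h$.

From each thread $t_0t_1\dots t_l$ of $S'$ with $l\ge9$, delete all internal vertices except $t_3$ and $t_{l-3}$. Call $t_3\dots t_{l-3}$ its \emph{middle}, and let $E$ be the set of all the paths $t_0\dots t_3$ and $t_{l-3}\dots t_l$, so $|E|\le2h$. What remains has at most $8h$ vertices and at most $3h$ components, and the terminals are isolated in it. Let $Z_0$ be the set of inlets and $Z_{r+1}$ the set of outlets. As $S'$ is a forest, we can list the other components as $Z_1,\dots,Z_r$ so that each path of $E$ runs forwards and each middle runs from some $Z_j$ to $Z_{j+1}$. Let $l_j$ be the length of the middle from $Z_j$ to $Z_{j+1}$, or $0$ if there is none. Write $j\in e$ if $e\in E$ runs from $Z_i$ to $Z_{i'}$ with $i\le j<i'$.

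\smallskip\noindent\textbf{Choosing intervals.}
We split the real interval $(0,N]$ into consecutive half-open intervals $A_0,B_0,A_1,\dots,B_r,A_{r+1}$, with lengths $a_j$ and $b_j$, where $a_0=a_{r+1}=2000h$. Let $d(J)$ be the measure of $J\cap\bigcup_{z\in D'}(z-1,z]$, so that $|J\cap D'|\le d(J)+1$ for each of these intervals $J$. Put $b(e)=\sum_{j\in e}b_j$ and $\mu_j=\sum_{e\ni j}b_j/b(e)$, and note that $\sum_j\mu_j=|E|$. We claim that the lengths can be chosen so that
\begin{align}
a_j&=3|Z_j|+d(A_j)+2 &&(1\le j\le r),\label{e:a}\\
b_j&\ge l_j+10^7\bigl(a_j+a_{j+1}+d(B_j)+\mu_j\bigr)&&(0\le j\le r).\label{e:b}
\end{align}
Consider the vectors $(a_1,\dots,a_r,b_0,\dots,b_{r-1})$ with all entries at least $1$, with $\sum_{j=1}^ra_j\le100h$ and with $\sum_{j<r}b_j\le|S'|+10^{11}h$. For each of them the remaining length $b_r$ is at least $10^{11}h$, and so satisfies~\eqref{e:b}. The right-hand sides of~\eqref{e:a}, and of~\eqref{e:b} for $j<r$, define a continuous map from this compact convex set to itself. Brouwer's fixed-point theorem proves the claim.

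By~\eqref{e:a} we can embed $Z_j$ in $A_j\setminus D'$ for each $1\le j\le r$. Let $X$ consist of $D'$ and all vertices in $\bigcup_jA_j$.

\smallskip\noindent\textbf{Choosing jumps.}
Divide the vertices of $B_j$ into $m_j=\lfloor10^4\mu_j\rfloor+1$ \emph{cells}, each of size at most $2b_j/m_j$. Let $e\in E$, and let $u<v$ be the images of its ends. Then $v-u\ge b(e)$, and $|X\cap(u,v)|+1\le b(e)/10^6$ by~\eqref{e:b}. For each jump from $u$ to $v$ which avoids $X$, put in $\mathcal H_e$ the set of cells containing its internal vertices.

Suppose that a set $\mathcal C$ of cells meets every member of $\mathcal H_e$ for all $e\in E'$. By Lemma~\ref{l:paths}(ii), for each $e\in E'$ the cells of $\mathcal C$ cover at least $b(e)/200$ vertices of $\bigcup_{j\in e}B_j$. Hence
\[
\frac{|E'|}{200}\le\sum_j\ \sum_{C\in\mathcal C,\ C\subseteq B_j}|C|\,\frac{\mu_j}{b_j}\le\frac{2|\mathcal C|}{10^4},
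\]
and so $|\mathcal C|\ge25|E'|$. By Theorem~\ref{t:Hax}, we can embed the paths of $E$ as jumps avoiding $X$, no two of which use the same cell. They use at most $2m_j$ vertices of $B_j$. Finally, by~\eqref{e:b} and Lemma~\ref{l:paths}(iii), the middle from $Z_j$ to $Z_{j+1}$ can be embedded with its internal vertices among the unused vertices of $B_j\setminus D'$.
\end{proof}

\subsection{Chains}

If a connected block has exactly two terminals, then the path between them is its \emph{spine}. The components left by deleting the spine are \emph{hanging trees}, and the \emph{load} of a spine vertex is the total order of the trees hanging from it. Take a maximal sequence of vertices of positive load in which consecutive members are at distance less than $20$. The subpath which they span, together with its hanging trees, is a \emph{bead}. A bead of total load $m$ has order at most $20m$. The subpaths between consecutive beads are \emph{gaps}. We call the block a \emph{chain} if its spine is a directed path.

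\begin{lemma}\label{l:chain}
For each $\gamma>0$ there exists $C_\gamma$ such that the following holds for all $s\ge1$. Let $S$ be a chain of total load $m$ whose beads have order at most $s$, and let $D$ be $s$-thin in a median order $I$. If $|I\setminus D|\ge|S|+\gamma m+C_\gamma s$, then $S$ fits in $(I,D)$.
\end{lemma}

\begin{proof}
Put $K=\lceil10^6/\gamma\rceil$, $\lambda_0=20$ and $\lambda_{j+1}=1000K(20K+\lambda_j)$, and let $C_\gamma=10^5(\lambda_K+1)$. Choose $j<K$ such that at most $m/K$ gaps have length in $[\lambda_j,\lambda_{j+1})$. Put $b=\lambda_{j+1}/1000$ and $B=b+s$, so that $C_\gamma s\ge10^5B$.

\smallskip\noindent\textbf{Dividing the chain.}
Split the sequence of beads into groups at each of these gaps, at every $K$th gap, and on both sides of each bead of load greater than $K$. There are at most $4m/K+1$ groups. The gaps of length at least $\lambda_{j+1}$ divide the subtree spanned by a group into subtrees which we call \emph{clusters}. Call the first and last cluster of each group \emph{exposed}. There are $q\le8m/K+2$ exposed clusters. They have order at most $B$, and all other clusters have order at most $K(20K+\lambda_j)=b$.

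Take the subpaths of the spine of length three which lie on either side of each exposed cluster and next to each terminal, and call them \emph{connectors}. Deleting their internal vertices and the terminals leaves $2q+1$ \emph{sections}. Those in even positions are the exposed clusters, and we call the others \emph{sparse}. Each cluster in a sparse section is preceded and followed there by a bare stretch of at least $999b$ vertices.

Exactly one of the sections in positions $q+1$ and $q+2$ is sparse. Make its first three edges a further connector, so that its first vertex becomes a section, which we may regard as either sparse or exposed. There are now $2q+2$ sections, and for each $i$ the $i$th sections from the two ends are of the same kind.

\smallskip\noindent\textbf{The rounds.}
Fix a placement. In round $i\in[q+1]$ we embed the $i$th section from each end, with the connectors joining them to what is already embedded. We also discard some unused vertices. Let $U$ be the current set of vertices of $I\setminus D$ which are neither used nor discarded. A vertex of $U$ is \emph{low} if its indegree or outdegree in $U$ is less than $5000B$. There are fewer than $2\cdot10^4B$ low vertices, and a low vertex stays low while it remains in $U$.

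At the start of each round we have a median order $J$ with the following properties.
\begin{itemize}
\item Its first and last vertices are the images of the innermost embedded spine vertices on the inlet side and the outlet side respectively.
\item Every vertex of $U\setminus J$ is low.
\item The other vertices of $J\setminus U$ form an $h$-thin set in $J$, where $h=s$ in the first round and $h=4$ afterwards.
\end{itemize}
Initially $J=I$. Each round will discard at most $4000h+16$ vertices, giving at most $\gamma m+4\cdot10^4B$ in total. So the set $U'$ of vertices of $U$ which are not low always has at least $4\cdot10^4B$ more vertices than remain to be embedded.

Take a median order of $U'$. By Lemma~\ref{l:refresh}, we can embed the two connectors so that their inner ends $u$ and $v$ lie among the first and last $2000h$ vertices of $U'$ respectively. Let $X$ be the set of their four internal vertices. In $U'$, consider the greedy path from $u$ outside $X$, and the path into $v$ defined symmetrically. Each misses at most eight vertices. Let $P$ be an initial segment of the first path and $P'$ a final segment of the second. In an exposed round we give them the orders of the spines of the two sections, and in a sparse round the orders of the whole sections. Let $J'$ be the interval of $U'$ from the last vertex of $P$ to the first vertex of $P'$, so $|J'|\ge3\cdot10^4B$. Once the sections are embedded, we discard the unused vertices of $U'\setminus J'$ and replace $J$ by $J'$.

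\smallskip\noindent\textbf{Exposed rounds.}
Embed the spines of the two sections on $P$ and $P'$. These vertices were not low at the start of the round. So we may embed the hanging trees one at a time, each within the appropriate neighbourhood in $U$ of the vertex from which it hangs, and outside the first and last $2000B$ vertices of $J'$. Indeed, at least $5000B-4000B-2B-4\ge3B$ vertices are always available. These trees use at most $2B$ vertices, so the used internal vertices of $J'$ form a $4$-thin set.

\smallskip\noindent\textbf{Sparse rounds.}
We embed the first section onto $V(P)$, with its spine running from the first vertex of $P$ to the last. The second section is treated in the same way on $P'$. The only used internal vertices of $J'$ will then lie in $X$.

Assign each hanging tree to the bare stretch before its cluster if its attaching edge is directed towards the spine, and to the bare stretch after its cluster otherwise. Divide $P$ into consecutive segments, one for each bare stretch and each cluster. A cluster receives as many vertices as its spine has, and we embed its spine there. A bare stretch receives as many vertices as it and its assigned trees have together.

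Let $R$ be the segment of a bare stretch which has assigned trees. Call $z\in R$ \emph{removable} if $z-2,\dots,z+2$ all lie in $R$. All but at most $36$ vertices of $R$ are removable. Each spine vertex of the following cluster has at least $(|R|-b-8)/2\ge490b$ inneighbours in $R$, and each spine vertex of the preceding cluster has as many outneighbours in $R$. We embed the assigned trees, whose total order is at most $2b$, on removable vertices whose positions differ pairwise by at least four. To embed the next tree, take the appropriate neighbourhood in $R$. Exclude the vertices which are not removable, and the at most $14b$ vertices within distance three of an earlier choice. Some residue class modulo four retains at least $3b$ vertices, and we embed the tree there.

By Lemma~\ref{l:paths}(iv), applied at each vertex used in this way, the rest of $R$ is spanned by a directed path with the same ends as $R$. We embed the bare stretch on this path.

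\smallskip
After the last round only the central connector remains. At most $2B+4$ internal vertices of $J$ are used, so Lemma~\ref{l:paths}(ii) completes the embedding.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:degree}}\label{s:proof}

Let $0<\eps<1$, and let $T$ be a tree with $n$ vertices and $k$ leaves. For Theorem~\ref{t:main} put $k^*=k$. For Theorem~\ref{t:degree} put $k^*=0$; here we may also assume that $k$ is large, since $\Delta(T)\le ck$. Let $G$ be a tournament on $n+k^*+\eps k$ vertices. By Corollary~\ref{c:knots} we may assume that $T$ has at most $w:=C_2k$ knots. We use constants satisfying
\[
\frac1k,\,c\ll\frac1{L'}\ll\beta\ll\alpha\ll\frac1R\ll\eta\ll\gamma\ll\frac1L\ll\delta\ll\frac1{C_2}\ll\eps .
\]
The constants from $L$ to $L'$ are chosen in Section~\ref{s:claim}. They depend on $T$, but come from a finite list which depends only on $\eps$. So $c$ and the lower bound on $k$ depend only on $\eps$.

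\subsection{Anatomy of the tree}

A \emph{link} is a directed path of length three in $T$ which contains no knot. To \emph{cut} it is to delete its two internal vertices. The following claim is proved in Section~\ref{s:claim}.

\begin{claim}\label{cl:anatomy}
Either $G$ contains $T$, or we can cut at most $3w$ disjoint links and divide the resulting components into forests $F^-,S_1,\dots,S_r,F^+$, with $r\le R$, so that the following hold.
\begin{enumerate}
\item After cutting, each end of a link is an end of a thread of length at least $30$.
\item Each link runs from some $S_i$ to some $S_j$ with $i<j$, or from $F^-$ to some $S_j$, or from some $S_j$ to $F^+$. Each component of $F^-\cup F^+$ meets exactly one link.
\item Each $S_j$ is of one of three types. It is \emph{small}, meaning that it is a tree of order at most $5Lw$, or it is \emph{light}, meaning that it has at most $3\delta w$ knots, or it is a chain whose terminals are the ends of links which it contains. At most four are of the light type.
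\item There are at most $\delta/(C_\gamma\eta)$ chains. Their total load is at most $\delta w/\gamma$, and their beads have order at most $\eta w$.
\item If $F^+$ is nonempty, then $S_r$ is light, $|S_r|\ge L'w$, and all links meeting $S_r$ come from $S_{r-1}$. If $F^-$ is nonempty, then $S_1$ is light, $|S_1|\ge L'w$, and all links meeting $S_1$ go to $S_2$.
\item Call the links from $S_{r-1}$ to $F^+$ and from $F^-$ to $S_2$ \emph{late}, and the others \emph{early}. At most $\beta w$ links are early.
\end{enumerate}
\end{claim}

Fix such a decomposition. We regard each $S_j$ as a block whose terminals are the ends of links which it contains, except that ends of late links are not terminals of small blocks. Let $t_j$ be the number of terminals of $S_j$, so $\sum_jt_j\le2\beta w+12\delta w$. Define
\[
\sigma_j=\begin{cases}
(k^*/k)\,\ell(S_j)+\alpha w&\text{if $S_j$ is small,}\\
3\cdot10^{12}\delta w&\text{if $S_j$ is light,}\\
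\gamma m_j+C_\gamma\eta w&\text{if $S_j$ is a chain of total load $m_j$,}
\end{cases}
\]
and put $\tau_j=1000(t_j+t_{j+1}+\beta w)$ for $j<r$. By (ii), the blocks and the links between them form a subtree of $T$, so $\sum_j\ell(S_j)\le k+2\beta w$. Together with (iii) and (iv) this gives
\begin{equation}\label{e:budget}
\sum_{j\le r}(\sigma_j+2\beta w)+\sum_{j<r}\tau_j\le k^*+\eps k .
\end{equation}

\subsection{Allocation}

We describe the steps involving $F^+$. The symmetric steps are carried out for $F^-$ at the same time, and all steps for an empty forest are omitted.

\smallskip\noindent\textbf{The first phase.}
Each component of $F^+$ contains the end of one link. Delete this vertex and the next two vertices of its thread, and regard the new leaf as an inlet. This gives a block $\hat F^+$ with at most $4w$ knots. Take a median order of $G$, which we call the \emph{old order}. By Lemma~\ref{l:coarse} we can embed $\hat F^+$ in its last $|\hat F^+|+4\cdot10^{12}w$ vertices, with the inlets at the start of that interval. By (v), this interval is disjoint from the one used for $\hat F^-$. Let $J$ be the rest of the old order.

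\smallskip\noindent\textbf{The second phase.}
Take a median order $[N]$ of all unused vertices of $G$, including those left over in the first phase. From now on, positions refer to this order unless we say otherwise. At most $10^{13}w$ vertices of $[N]$ lie outside $J$. Put $b_j=|S_1|+\dots+|S_j|$ for $0\le j\le r$. Each link accounts for at most five unembedded vertices outside the blocks, so $N\le b_r+17w$. Let $\Pi$ be the set of vertices within distance $6Lw$ of some $b_j$. Then $|\Pi|\le13(R+1)Lw$, which is much smaller than $L'w$.

We now embed the vertices of $F^+-\hat F^+$. For the image $p$ of each inlet in turn, choose an unused vertex $p'\in J$ which lies in the middle third of $(b_{r-1},b_r]$, and which is not among the last $L'w/10$ vertices of $J$ in the old order. This is possible by (v). Lemma~\ref{l:paths}(ii), applied in the old order, gives a jump from $p'$ to $p$ which avoids $\Pi$ and all used vertices, since at most $12w$ used vertices lie between $p'$ and $p$. This completes the embedding of $F^-\cup F^+$. Let $D_1$ be the set of vertices of $[N]$ used in this step, so that $|D_1|\le9w$ and $D_1\cap\Pi=\emptyset$.

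Next we allocate each block $S_j$ to an interval $I_j$ of $[N]$. Choose these from left to right, leaving $\tau_j$ vertices between $I_j$ and $I_{j+1}$, so that
\[
|I_j\setminus D_1|=|S_j|+\sigma_j+2\beta w,
\]
except that $I_r$ receives two further vertices outside $D_1$ for each late link to $F^+$, and $I_1$ receives two for each late link from $F^-$. The vertices of $T$ which remain to be embedded are exactly those of the blocks and two for each link. So there is room for these intervals by~\eqref{e:budget}.

Since $N\le b_r+17w$, the first and last vertices of $I_j$ lie within $20w$ of $b_{j-1}$ and $b_j$ respectively. This has two consequences. If $S_j$ is small, then $|I_j|\le6Lw$ and $I_j\subseteq\Pi$. Also, for every $j$,
\begin{equation}\label{e:thin}
\text{$(Y\cup Y')\cap I_j$ is $2\beta w$-thin in $I_j$ whenever $|Y|\le15w$, $Y\cap\Pi=\emptyset$ and $|Y'|\le2\beta w$.}
\end{equation}

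\subsection{Embedding}

Map the inlets and outlets of each $S_j$ to the first and last vertices of $I_j$. These vertices lie in $\Pi$, so they are unused.

We embed the early links one at a time as jumps avoiding all used vertices. Consider a link from $S_i$ to $S_j$ whose ends have images $u$ and $v$. The choice of $\tau_i,\dots,\tau_{j-1}$ gives $v-u\ge1000(t_i+\dots+t_j+\beta w)$. If $(u,v)$ meets $D_1$, then it is not contained in $\Pi$, and so also $v-u\ge5Lw\ge1000|D_1|$. Earlier links have at most $2\beta w$ internal vertices, so Lemma~\ref{l:paths}(ii) applies. For an early link meeting $F^-\cup F^+$, the images of the ends are at distance at least $L'w/4$ and in the correct order, so the lemma applies again. Let $D_2$ be the set of internal vertices of these jumps, so $|D_2|\le2\beta w$.

Now we embed each block $S_j$ in $I_j\setminus(D_1\cup D_2)$, postponing $S_r$ if $F^+$ is nonempty and $S_1$ if $F^-$ is nonempty. For small blocks we use Lemma~\ref{l:small}, with $2\beta$ and $6L$ in place of $\beta$ and $L$; when $k^*=0$ we have $\Delta(S_j)\le ck\le\beta w$. For light blocks we use Lemma~\ref{l:coarse} with $h=3\delta w$, and for chains we use Lemma~\ref{l:chain} with $s=\eta w$. In the last two cases, the required thinness follows from~\eqref{e:thin}.

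Next consider a late link to $F^+$, whose ends have images $u\in I_{r-1}$ and $p'$. Either $S_{r-1}$ is small or $u$ is the image of an outlet. In both cases every vertex between $u$ and the start of $I_r$ lies in $\Pi$. Since $p'-u\ge L'w/4$, Lemma~\ref{l:paths}(ii) gives a jump from $u$ to $p'$ which avoids $\Pi\cup D_1\cup D_2$ and all previous late links. Its internal vertices lie in $I_r\setminus\Pi$, and so are unused. Embed all late links in this way, and let $D_3$ be the set of their at most $6w$ internal vertices.

For each postponed block $S_j$, the choice of $I_j$ gives $|I_j\setminus(D_1\cup D_2\cup D_3)|\ge|S_j|+\sigma_j$. The deleted set is $2\beta w$-thin by~\eqref{e:thin}, so Lemma~\ref{l:coarse} embeds $S_j$. We have now embedded $T$ in $G$, and it remains only to prove Claim~\ref{cl:anatomy}.

\subsection{Proof of Claim~\ref{cl:anatomy}}\label{s:claim}

Call a thread \emph{long} if it has length at least $100$. To cut it \emph{near} one of its ends is to cut the link on it at distance $30$ from that end. All our cuts are of this form, and a thread which is cut near both ends retains a middle piece of length at least $34$. This will ensure (i).

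\smallskip\noindent\textbf{Parts and branches.}
The components left by deleting the internal vertices of all long threads of $T$ are \emph{blobs}. They have total order at most $100w$. Form a tree whose vertices are the blobs and whose edges are the long threads, weight each blob by the number of knots of $T$ in it, and let $X$ be given by Lemma~\ref{l:sep}. There are $|X|-1$ paths in this tree which join two members of $X$ and contain no third. For each of them, cut its first and last threads near the two members of $X$.

Call the resulting components \emph{parts}. A part is a \emph{hub} if it contains a member of $X$, and a \emph{bridge} otherwise. There are at most $3/\delta$ parts of each kind. A bridge has at most $\delta w+2$ knots, and we regard its two ends of links as terminals, so that it has a spine. The parts, joined by the links, form an oriented tree. Write $Q\preceq Q'$ if this tree has a directed path, possibly of length zero, from $Q$ to $Q'$.

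Call a blob \emph{central} if it lies in $X$ or meets the spine of a bridge. Consider a long thread of $T$ which lies within a part $Q$ and has exactly one end in a central blob. Cutting it near that end would separate a subtree from the central blobs, and we call this subtree a \emph{branch} of $Q$. The branch is \emph{forward} if the thread is directed towards it, and \emph{backward} otherwise. Each branch has at most $\delta w+1$ knots. At most $132w$ vertices of a part lie neither in a branch nor on a spine.

\smallskip\noindent\textbf{Choosing the constants.}
Given $L$, we fix $\gamma$, and then a finite set of candidates for $\eta$, which is described below. We then fix $R$, $\alpha$, $\beta$ and $L'$ to suit all these candidates, and put $\Phi(L)=10L'/\beta$. For each part, consider the total order of its forward branches and the total order of its backward branches. There are at most $12/\delta$ such numbers. So by starting from a constant much larger than $1/\delta$ and applying $\Phi$ at most $12/\delta$ times, we find $L$ such that none of them lies in $(Lw,\Phi(L)w)$. Call a part \emph{forward-rich} if its forward branches have total order at least $\Phi(L)w$, and define \emph{backward-rich} similarly.

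\smallskip\noindent\textbf{The forests $F^-$ and $F^+$.}
If some part is forward-rich, let $Q^+$ be a $\preceq$-minimal one and put $\mathcal P_1=\{Q:Q\preceq Q^+\}$. Otherwise let $\mathcal P_1$ consist of all parts. If some part in $\mathcal P_1$ is backward-rich, let $Q^-$ be $\preceq$-maximal among these and put $\mathcal P_0=\{Q\in\mathcal P_1:Q^-\preceq Q\}$. Otherwise let $\mathcal P_0=\mathcal P_1$.

Then $\mathcal P_0$ spans a subtree of the tree of parts. Its only possible forward-rich member is $Q^+$, and its only possible backward-rich member is $Q^-$. A link can be directed out of $\mathcal P_0$ only if $Q^+$ exists, and into $\mathcal P_0$ only if $Q^-$ exists. Restore the links which meet no member of $\mathcal P_0$. Put each subtree lying beyond a link directed out of $\mathcal P_0$ into $F^+$, and each subtree lying beyond a link directed into $\mathcal P_0$ into $F^-$.

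If $Q^+$ exists, cut off all its forward branches. There are at most $w$ of them, with at most $2w$ knots in total. So we can divide them greedily into at most $10/\beta$ groups, each with at most $\beta w/3$ members and at most $3\delta w$ knots. Some group $A^+$ has total order at least $\beta\Phi(L)w/10=L'w$. We make $A^+$ a light block, and put the other forward branches of $Q^+$ into $F^+$. If $Q^-$ exists, we treat its backward branches in the same way to obtain a light block $A^-$.

What remains of each hub in $\mathcal P_0$ has order at most $2Lw+132w$, and we make it a small block. If $Q^+$ or $Q^-$ is a bridge, we make what remains of it a light block. There will be no other light blocks.

\smallskip\noindent\textbf{The remaining bridges.}
Let $Q$ be any other bridge in $\mathcal P_0$. Its total load is at most $3Lw$. Call a spine vertex a \emph{turn} if the spine changes direction there. Each turn is the centre of a switch on the spine, and we call the turn \emph{cheap} if the body of this switch has order at most $\delta w$. Each hanging tree lies in at most three such bodies, so at most $10L/\delta$ turns of $Q$ are not cheap.

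Suppose that two cheap turns are at distance greater than $Lw$. The component between their bodies has at least $Lw-3\ge C_1(k+2\delta w)$ vertices and at most $\delta w+2$ leaves. Since $C_1(3\delta w+2)\le\eps k$, Lemma~\ref{l:switch} shows that $G$ contains $T$. We may therefore assume that the cheap turns of $Q$, if there are any, span a subpath $P_Q$ of length at most $Lw$.

We next choose $\eta$. The beads of all these bridges have total order at most $180Lw/\delta$. If $n_j$ of them have order greater than $w/j$, then their total order is at least $\sum_jn_j\bigl(w/j-w/(j+1)\bigr)$. Put $\xi=\delta/(2C_\gamma)$. Let $j_0$ be large in terms of $\gamma$, and choose $j_1$ with $\xi\sum_{j=j_0}^{j_1}1/(j+1)>180L/\delta$. Then $n_j\le\xi j$ for some $j\in[j_0,j_1]$. The candidates for $\eta$ are $1/j_0,\dots,1/j_1$, and we take $\eta=1/j$. So at most $\xi/\eta$ beads have order greater than $\eta w$.

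On the spine of $Q$, mark the vertices of $P_Q$, the turns which are not cheap, the spine vertices of beads of order greater than $\eta w$, and the two terminals. Consider each subpath between consecutive marked vertices which contains a long thread of $Q$. This subpath is directed. Cut its first long thread near its start, and its last long thread near its end. Between the two cuts lies a chain whose beads have order at most $\eta w$. Over all bridges, the number of chains is at most
\[
\frac3\delta\Bigl(\frac{10L}\delta+2\Bigr)+\frac\xi\eta\le\frac{2\xi}\eta=\frac\delta{C_\gamma\eta},
\]
and their total load is at most $9Lw/\delta\le\delta w/\gamma$. This gives (iv).

Outside $P_Q$ and the chains, each thread on the spine of $Q$ retains at most $100$ edges. So the other components obtained from $Q$ have order at most $3Lw+Lw+101w\le5Lw$, and we make them small blocks. This gives (iii). The number of blocks is bounded in terms of $\eta$, and so is at most $R$.

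\smallskip\noindent\textbf{Ordering the blocks.}
The links between blocks define an acyclic digraph. In it, $A^+$ is joined only to the block remaining from $Q^+$, and that block sends links to no block except $A^+$. The symmetric statement holds for $A^-$ and $Q^-$. So we can order the blocks with all links running forwards, beginning with $A^-$ and the block from $Q^-$, and ending with the block from $Q^+$ and $A^+$, whenever these exist. (If $Q^-=Q^+$, then there are just three blocks.) This gives (ii) and (v).

Finally, at most $w$ links were cut to remove branches. These are all late, except for the at most $2\beta w/3$ which meet $A^-\cup A^+$. There are at most $R+6/\delta$ other links. Hence (vi) holds and there are at most $3w$ links in all. This proves the claim, and with it Theorems~\ref{t:main} and~\ref{t:degree}.\qed

\end{document}
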